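\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\def\e{\epsilon}

\title{The fractional Erd\H{o}s--Hajnal girth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mohar and Wu conjectured that every graph of sufficiently large fractional chromatic number has a subgraph of large girth and large fractional chromatic number. We show that this fails already for girth $5$. Indeed, for every $\ell \geq 2$, there are graphs of girth $2\ell$ and arbitrarily large fractional chromatic number whose $C_{2\ell}$-free subgraphs are all $7$-colourable. We also show that short odd cycles can always be removed. Together with a version of the construction for general bipartite graphs, this determines all the finite families of graphs which can be removed while keeping the fractional chromatic number large: they are those with no bipartite member.
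\end{abstract}

\section{Introduction}

The girth of a graph is the length of its shortest cycle. Erd\H{o}s \cite{E59} showed that the girth and the chromatic number can be large simultaneously, and Erd\H{o}s and Hajnal \cite{E69} asked whether such graphs can be found inside any graph of high chromatic number. That is, given $g$ and $x$, does every graph of sufficiently large chromatic number have a subgraph of girth at least $g$ and chromatic number at least $x$? R\"odl \cite{R77} proved that it does when $g = 4$. The case $g=5$ stood until 2026, when Kohlmeyer and Kruer found triangle-free graphs of arbitrarily large chromatic number whose $C_4$-free subgraphs have bounded chromatic number. An account of their construction, with an optimised bound, is given by Nguyen and Walczak \cite{NW26}.

The fractional chromatic number $\chi_f(G)$ is the largest $x$ for which the vertices of $G$ can be given non-negative weights, summing to $x$, so that every independent set has weight at most $1$. It is at most $\chi(G)$, and it too is large in Erd\H{o}s' graphs. Mohar and Wu \cite{MW22} conjectured that the question of Erd\H{o}s and Hajnal has a positive answer when $\chi$ is replaced throughout by $\chi_f$, and they proved this for $g = 4$. To our knowledge, their conjecture has remained open for every $g \geq 5$.

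The counterexamples for $\chi$ do not decide it. They are line digraphs: the vertices are the arcs of a digraph, and $uv$ is adjacent to $vw$. Every such graph has $\chi_f \leq 4$, since the arcs leaving a uniformly random set of vertices form an independent set which contains each arc with probability $1/4$.

In this note, we settle the fractional problem for every choice of forbidden subgraphs. Call a finite family $\mathcal{F}$ of graphs \emph{removable} if, for every $x$, there is $y$ such that every graph $G$ with $\chi_f(G) \geq y$ has a subgraph $G'$ with $\chi_f(G') \geq x$ which contains no member of $\mathcal{F}$. The conjecture of Mohar and Wu says that $\{C_3, \dots, C_{g-1}\}$ is removable for all $g$.

\begin{theorem} \label{Dichotomy}
A finite family of graphs is removable if and only if none of its members is bipartite. In particular, the conjecture of Mohar and Wu is false for every $g \geq 5$.
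\end{theorem}

To treat general bipartite graphs and longer cycles in the negative half, we adapt the partite representations from Conlon's work on Tur\'an problems in the hypercube \cite{C10}. There, the forbidden graph is represented by a partite hypergraph. One records the $r$-sets of edges which meet at a vertex, passes to a link in which these $r$-sets form an $r$-uniform hypergraph, and applies an extremal theorem for hypergraphs. For us, a similar argument shows that, in an $H$-free subgraph, very few vertices of a link can keep $r$ of their edges. We will build a graph out of such links, arranged so that the few exceptional vertices are easy to colour. The form of Conlon's definition that we need is as follows.

We say that $H$ has an \emph{$r$-partite representation} if
\begin{itemize}
\item
$H$ is bipartite, with sides $A$ and $B$;
\item
there is a map $\sigma: B \rightarrow [r]$ which is injective on the neighbourhood of each vertex of $A$.
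\end{itemize}
For example, $C_{2\ell}$ has a $2$-partite representation when $\ell$ is even and a $3$-partite representation when $\ell$ is odd, since $\sigma$ need only be a proper colouring of $C_\ell$. Unlike in the hypercube, every bipartite graph has a representation, with $r = |B|$.

\begin{theorem} \label{General}
If $H$ has an $r$-partite representation, then there are triangle-free graphs of arbitrarily large fractional chromatic number in which every $H$-free subgraph has chromatic number at most $r+4$.
\end{theorem}

When $H$ is a cycle, we can also exclude all shorter cycles from the host graph. For $\ell \geq 3$, the following result appears to be new even for the ordinary chromatic number.

\begin{theorem} \label{Cycles}
For every $\ell \geq 2$, there are graphs of girth $2\ell$ and arbitrarily large fractional chromatic number in which every $C_{2\ell}$-free subgraph has chromatic number at most $7$, and at most $6$ if $\ell$ is even.
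\end{theorem}

Odd cycles behave in the opposite way. The case $g = 3$ of the next result is the theorem of Mohar and Wu. The corresponding question for $\chi$ is the subject of recent work of Steiner \cite{St26}.

\begin{theorem} \label{Odd}
For all $g \geq 3$ and $x \geq 1$, there is $y$ such that every graph $G$ with $\chi_f(G) \geq y$ has a subgraph $G'$ with $\chi_f(G') \geq x$ and no odd cycle of length at most $g$.
\end{theorem}

Theorem \ref{Dichotomy} follows at once. If $\mathcal{F}$ has a bipartite member, we apply Theorem \ref{General} to it. Otherwise, every member contains an odd cycle, and we apply Theorem \ref{Odd}. Theorems \ref{Cycles} and \ref{Odd} also show that, among graphs of girth $g$, one can always raise the girth by passing to a subgraph, while keeping $\chi_f$ large, exactly when $g$ is odd.

The layered random graph underlying our construction goes back to Pyber, R\"odl and Szemer\'edi \cite{PRS95}. Janzer, Steiner and Sudakov \cite{JSS24} used a variant, with equal weight on each layer, to obtain large fractional chromatic number. Graphs of this kind are also the starting point of the construction in \cite{NW26}, as is the observation that few vertices on the large side of a very unbalanced $C_4$-free bipartite graph have degree two or more. Throughout, subgraphs need not be induced and logarithms are natural.

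\section{Bipartite graphs which cannot be removed}

We will use two standard tail bounds, which may be found in \cite{H63}.

\begin{lemma} \label{Tails}
Let $S$ be a sum of $n$ independent random variables with values in $[0,1]$ and let $\mu = \mathbb{E}(S)$. Then, for all $u > 0$,
\[\mathbb{P}(S \geq \mu + u) \leq e^{-2u^2/n} \quad \textrm{and} \quad \mathbb{P}(S \geq u) \leq (e\mu/u)^u.\]
\end{lemma}

The incidence graph of a hypergraph $L$ is the bipartite graph in which each hyperedge is joined to its vertices. We call a $k$-partite $k$-uniform hypergraph $L$ with $m \geq 1$ hyperedges a \emph{$(k,r,\delta)$-link for $H$} if $H$ is contained in every subgraph of the incidence graph in which at least $\delta m$ hyperedges have degree at least $r$. The next theorem reduces Theorems \ref{General} and \ref{Cycles} to finding links.

\begin{theorem} \label{Main}
Let $H$ be a graph, $k > r \geq 1$ and $g \geq 4$. Suppose that, for every $\delta \in (0,1]$, there is a $(k,r,\delta)$-link for $H$ whose incidence graph has girth at least $g$. Then there is a graph $G$ of girth at least $g$ with
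\[\chi_f(G) \geq \frac{k-1}{\log k + 3}\]
in which every $H$-free subgraph has chromatic number at most $r+4$.
\end{theorem}

\begin{proof}
\emph{The parameters.} For $j = k, k-1, \dots, 1$ in turn, we choose $\delta_j$, $L_j$, $\nu_j$ and $\theta_j$, in that order, as follows. Each step only requires a number to be sufficiently small in terms of the earlier choices.
\begin{itemize}
\item[(i)]
Choose $\delta_j \in (0,1]$ with $\delta_j \leq \theta_h/(2q_h)$ for all $h > j$. Let $L_j$ be a $(k,r,\delta_j)$-link for $H$ whose incidence graph has girth at least $g$. Let it have $m_j$ hyperedges and $q_j$ vertices.
\item[(ii)]
Choose a rational $\nu_j \in (0,1]$ with $\nu_j m_j \leq \theta_h^2 \nu_h/(4k)$ for all $h > j$.
\item[(iii)]
Choose $\theta_j \in (0,1/k]$ with
\[\Big(\sum_{h > j} q_h\Big) (k/\nu_j)^{3/4} \, \theta_j^{1/4} \leq \frac{1}{20k}.\]
\end{itemize}
Finally, let $n$ be sufficiently large in terms of all these choices and such that each $n_j = \nu_j n$ is an integer. Put $N = n_1 + \dots + n_k$, so that $N/n_j \leq k/\nu_j$.

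\medskip
\emph{The random graph.} Layer $j$ consists of $n_j$ disjoint copies of $L_j$, which we call \emph{blocks}. Let $V_j$ be the set of all hyperedges in these blocks, so $|V_j| = n_j m_j$, and write $V_{<j} = V_1 \cup \dots \cup V_{j-1}$. For $i < j$, the vertices in the $i$th part of a block in layer $j$ are called its \emph{ports of type $i$}. For each port $u$ of type $i$, choose $f(u) \in V_i$ uniformly at random, with all choices independent.

Let $G_0$ be the graph on $V_1 \cup \dots \cup V_k$ in which each hyperedge $v$ is joined to $f(u)$ for every port $u \in v$. We call these vertices $f(u)$ the \emph{parents} of $v$. Thus, a vertex of $V_j$ has exactly one parent in each of $V_1, \dots, V_{j-1}$. Let $\mathcal{B}$ be the loopless multigraph on the $N$ blocks which has one edge for each port $u$, joining the block of $u$ to the block of $f(u)$.

For a set $Y$ of vertices, write $y_i = |Y \cap V_i|/|V_i|$. We claim that the following four properties hold simultaneously with positive probability.
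\begin{itemize}
\item[(a)]
For every $j$ and every $Y \subseteq V_{<j}$, the proportion of vertices in $V_j$ with no parent in $Y$ is at most $\prod_{i<j} (1 - y_i) + \theta_j/2$.
\item[(b)]
For every $j$ and every $Y \subseteq V_{<j}$ with $y_i \leq \delta_i$ for all $i<j$, at most $\theta_j n_j$ blocks in layer $j$ have a port $u$ with $f(u) \in Y$.
\item[(c)]
Every non-empty set $Z$ of blocks which contains at most $\theta_j n_j$ blocks from layer $j$, for each $j$, spans fewer than $3|Z|/2$ edges of $\mathcal{B}$.
\item[(d)]
$\mathcal{B}$ has at most $C$ cycles of length at most $2g$, where $C$ does not depend on $n$. Here a pair of parallel edges counts as a cycle.
\end{itemize}

For fixed $j$ and $Y$, the proportion in (a) is an average of $n_j$ independent random variables in $[0,1]$, one for each block, with mean $\prod_{i<j}(1-y_i)$. Similarly, the proportion of blocks counted in (b) is an average of $n_j$ independent indicators. By (i), each has mean at most $q_j \max_{i<j} \delta_i \leq \theta_j/2$. By Lemma \ref{Tails}, each of the two bounds therefore fails with probability at most $\exp(-\theta_j^2 n_j/2)$. By (ii), we have $|V_{<j}| \leq \theta_j^2 n_j/4$, so there are at most $\exp(\theta_j^2 n_j/4)$ choices for $Y$. Hence (a) and (b) hold with probability $1 - o(1)$.

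For (c), fix such a set $Z$ and let $s = |Z|$. For a port $u$ of type $i$, the probability that $f(u)$ lies in a block of $Z$ is at most
\[\min(\theta_i, s/n_i) \leq \theta_i^{1/4} (s/n_i)^{3/4} \leq \theta_i^{1/4} (k/\nu_i)^{3/4} (s/N)^{3/4}.\]
The blocks in $Z$ have at most $s \sum_{h>i} q_h$ ports of type $i$. Therefore, by (iii), the number of edges spanned by $Z$ is a sum of independent indicators with mean at most $\frac{s}{20} (s/N)^{3/4}$. Since $e/30 < 1/10$, Lemma \ref{Tails} shows that this number is at least $3s/2$ with probability at most $10^{-3s/2} (s/N)^{9s/8}$. Hence (c) fails with probability at most
\[\sum_{s=1}^N \left(\frac{eN}{s}\right)^s 10^{-3s/2} \left(\frac{s}{N}\right)^{9s/8} \leq \sum_{s \geq 1} \left(e \cdot 10^{-3/2}\right)^s \leq \frac{1}{9}.\]

For (d), let $q = \max_j q_j$ and $\nu = \min_j \nu_j$. A cycle of length $t$ is specified by $t$ blocks and, for each consecutive pair, a port in one of them which must be mapped into the other. The expected number of such cycles is thus at most $N^t (2q/(\nu n))^t \leq (2qk/\nu)^t$. By Markov's inequality, (d) holds with probability at least $1/2$ for a suitable $C$. This proves the claim.

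Fix $f$ satisfying (a)--(d). Discard every block which lies on a cycle of $\mathcal{B}$ of length at most $2g$, and let $G$ be the subgraph of $G_0$ induced by the hyperedges of the surviving blocks. Note that $f$ is injective on the ports of a surviving block, since otherwise that block would meet two parallel edges of $\mathcal{B}$.

\medskip
\emph{The girth.} Take the disjoint union of the incidence graphs of the surviving blocks, keeping only the hyperedges and those ports $u$ with $f(u) \in V(G)$. Join each such port $u$ to $f(u)$ by a new edge, which we call a connector. The connectors form disjoint stars centred at vertices of $G$, and contracting them gives $G$. A cycle of length $t < g$ in $G$ therefore lifts to a cycle with $t$ incidence edges and at most $2t$ connectors. If there are no connectors, this is a cycle of length $t$ in the incidence graph of one block, which is impossible. Otherwise, the connectors on the cycle form a closed trail of length less than $2g$ in $\mathcal{B}$. This trail contains a cycle of surviving blocks, which is also impossible. So $G$ has girth at least $g$.

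\medskip
\emph{The fractional chromatic number.} Give each vertex of $V_j$ weight $1/|V_j|$. At most $2gC$ blocks were discarded, and a block in layer $j$ has weight $1/n_j$, so $G$ has total weight at least $k-1$. Let $Y$ be an independent set in $G$. No vertex of $Y$ has a parent in $Y$, so (a) gives
\[y_j \leq \exp(-y_1 - \dots - y_{j-1}) + 1/k\]
for every $j$. The first partial sum $y_1 + \dots + y_j$ to exceed $\log k$, if there is one, is at most $\log k + 1$, and every subsequent term is at most $2/k$. Hence $Y$ has weight at most $\log k + 3$, which gives the required bound on $\chi_f(G)$.

\medskip
\emph{The colouring.} Let $G'$ be an $H$-free subgraph of $G$, which we may assume is spanning. Let $X$ be the set of vertices which are joined in $G'$ to at least $r$ of their parents. Consider a surviving block in layer $j$. Since $f$ is injective on its ports, the edges of $G'$ joining its hyperedges to their parents form a copy of a subgraph of the incidence graph of $L_j$. By the definition of a link, fewer than $\delta_j m_j$ of these hyperedges lie in $X$. Therefore, $|X \cap V_j| \leq \delta_j |V_j|$ for all $j$.

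Let $Z$ be the set of blocks which have a port $u$ with $f(u) \in X$. By (b), $Z$ contains at most $\theta_j n_j$ blocks from layer $j$ for each $j$. By (c), every non-empty subset of $Z$ induces a subgraph of $\mathcal{B}$ with a vertex of degree at most $2$. Hence $\mathcal{B}[Z]$ has a proper $3$-colouring. We now colour $G'$ using three disjoint sets of colours.

Each vertex outside $X$ is joined in $G'$ to at most $r-1$ vertices in earlier layers, so these vertices can be coloured greedily, layer by layer, with $r$ colours. The vertices of $X$ whose blocks are not in $Z$ have no parents in $X$, so they form an independent set and need one colour. Each remaining vertex receives the colour of its block in $\mathcal{B}[Z]$. This is proper because adjacent vertices lie in adjacent blocks. We have used $r+4$ colours, as required.
\end{proof}

To find links, we first use the theorem of Erd\H{o}s \cite{E64} on complete partite hypergraphs, which plays the same role here as it does in \cite{C10}.

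\begin{lemma} \label{Erdos}
For all $r$, $t$ and $\e > 0$ and all sufficiently large $q$, every $r$-partite $r$-uniform hypergraph with parts of size $q$ and at least $\e q^r$ hyperedges contains a complete $r$-partite $r$-uniform hypergraph with parts of size $t$.
\end{lemma}

\begin{corollary} \label{CompleteLink}
Suppose that $H$ has an $r$-partite representation, $k > r$ and $\delta \in (0,1]$. For $q$ sufficiently large, the complete $k$-partite $k$-uniform hypergraph with parts of size $q$ is a $(k,r,\delta)$-link for $H$.
\end{corollary}

\begin{proof}
Let $t = |V(H)|$ and $\e = \delta/\binom{k}{r}$. Consider a subgraph of the incidence graph in which at least $\delta q^k$ hyperedges have degree at least $r$. By the pigeonhole principle, there are $r$ parts, say the first $r$, and a set $E$ of at least $\e q^k$ hyperedges, each of which is joined to all $r$ of its vertices in these parts.

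Call an $r$-set with one vertex in each of these parts \emph{popular} if it lies in at least $t$ members of $E$. Since $k > r$, the other such $r$-sets account for at most $t q^r \leq \e q^k/2$ members of $E$. Each $r$-set lies in at most $q^{k-r}$ hyperedges, so there are at least $\e q^r/2$ popular sets. By Lemma \ref{Erdos}, there are subsets $W_1, \dots, W_r$ of the first $r$ parts, each of size $t$, all of whose transversals are popular.

Let $A$, $B$ and $\sigma$ be as in the representation of $H$. Embed $B$ injectively, sending each $b$ into $W_{\sigma(b)}$. For each $a \in A$, the image of its neighbourhood lies in a popular set, and hence in at least $t$ members of $E$. Choosing distinct such members for the vertices of $A$ gives a copy of $H$.
\end{proof}

Theorem \ref{General} now follows from Theorem \ref{Main} with $g = 4$ and $k$ large, as does the case $\ell = 2$ of Theorem \ref{Cycles}. For longer cycles, we need sparse links.

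For an $r$-uniform hypergraph $\mathcal{H}$, let $m_r(\mathcal{H})$ be the maximum of $(e(\mathcal{H}') - 1)/(v(\mathcal{H}') - r)$ over all subhypergraphs $\mathcal{H}'$ with at least two hyperedges. The following is the $r$-partite case of the Tur\'an theorem for random hypergraphs of Schacht \cite{S16} (see also Conlon and Gowers \cite{CG16}).

\begin{lemma} \label{Sparse}
Let $\mathcal{H}$ be an $r$-partite $r$-uniform hypergraph with a vertex of degree at least two, and let $\e > 0$. There is a constant $C$ such that, if $p \geq C n^{-1/m_r(\mathcal{H})}$, then, with probability tending to $1$, every $\mathcal{H}$-free subhypergraph of the binomial random $r$-uniform hypergraph $G^{(r)}(n,p)$ has at most $\e p n^r$ hyperedges.
\end{lemma}

\begin{corollary} \label{SparseLink}
Let $\ell \geq 3$, and let $r = 2$ if $\ell$ is even and $r = 3$ if $\ell$ is odd. For all $k > r$ and $\delta \in (0,1]$, there is a $(k,r,\delta)$-link for $C_{2\ell}$ whose incidence graph has girth at least $2\ell$.
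\end{corollary}

\begin{proof}
If $r = 2$, let $\mathcal{H} = C_\ell$. If $r = 3$, let $\mathcal{H}$ be obtained from $C_\ell$ by adding a new vertex to each edge. In both cases, $\mathcal{H}$ is $r$-partite and its incidence graph contains $C_{2\ell}$. The value of $m_r(\mathcal{H})$ is $\frac{\ell-1}{\ell-2}$ in the first case and $\frac{\ell-1}{2\ell-3}$ in the second, so in both cases
\[r - \frac{1}{m_r(\mathcal{H})} = 1 + \frac{1}{\ell - 1}.\]
Fix $\eta$ with $\frac{1}{\ell-1} < \eta < \frac{1}{\ell-2}$. Let $L_0$ be a random $k$-partite $k$-uniform hypergraph with parts of size $q$, in which each transversal is included independently with probability $q^{1+\eta-k}$. With probability tending to $1$ as $q \rightarrow \infty$, it has $(1+o(1))q^{1+\eta}$ hyperedges.

For $2 \leq t < \ell$, the expected number of cycles of length $2t$ in its incidence graph is at most
\[(kq)^t \left(q^{k-2} q^{1+\eta-k}\right)^t = k^t q^{t\eta} = o(q^{1+\eta}).\]
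Delete one hyperedge from each such cycle and call the result $L$. With probability tending to $1$, $L$ has at least $q^{1+\eta}/2$ hyperedges, and its incidence graph has girth at least $2\ell$.

For any $r$ of the parts, project the hyperedges of $L_0$ onto these parts. Each transversal $r$-set appears in the projection independently, with probability at most $p = q^{1+\eta-r}$. The projection can therefore be coupled to lie inside $G^{(r)}(rq,p)$. Since $\eta > \frac{1}{\ell-1}$, Lemma \ref{Sparse} applies with any fixed $\e > 0$. So, with probability tending to $1$, for every choice of $r$ parts, any $\delta q^{1+\eta}/(2\binom{k}{r})$ distinct members of the projection contain a copy of $\mathcal{H}$. Fix an outcome with all these properties.

Now consider a subgraph of the incidence graph of $L$ in which at least a $\delta$-fraction of the hyperedges have degree at least $r$. There are $r$ parts and at least $\delta q^{1+\eta}/(2\binom{k}{r})$ hyperedges which are joined to all their vertices in these parts. No two hyperedges of $L$ share two vertices, so their projections are distinct and contain a copy of $\mathcal{H}$. The subgraph therefore contains the incidence graph of $\mathcal{H}$, and hence $C_{2\ell}$.
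\end{proof}

Applying Theorem \ref{Main} with $g = 2\ell$ and $k$ large completes the proof of Theorem \ref{Cycles}. The girth is exactly $2\ell$ once $\chi_f(G) > 7$, since $G$ itself then cannot be $C_{2\ell}$-free.

\section{Subgraphs without short odd cycles}

We will map the vertices of $G$ at random to a fixed graph $F$ and keep the edges which are sent to edges. To control the independent sets of the resulting subgraph, we apply the algorithm of Kleitman and Winston \cite{KW82} to the product $G \times F$, whose fractional chromatic number was determined by Zhu \cite{Z11}. Ordering the vertices by weight and working with initial segments is an idea of Mohar and Wu \cite{MW22}.

\begin{theorem} \label{Hom}
Let $\delta > 0$ and let $F$ be a graph on $m$ vertices with no independent set of size greater than $\delta m$. There is $y$ such that every graph $G$ with $\chi_f(G) \geq y$ has a subgraph $G'$ which admits a homomorphism to $F$ and satisfies $\chi_f(G') \geq 1/(5\delta)$.
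\end{theorem}

\begin{proof}
Choose positive constants $\lambda$ and $c$, a positive integer $D$ and then $y$ so that
\[m e^{-2\delta\lambda} \leq \delta^2, \quad e^{-2\delta c} \sum_{t \geq 1} e^{-\delta^2 t} < 1, \quad D \geq \frac{(\lambda+1)m}{\delta}, \quad y \geq \frac{\max(2Dm^2, c)}{\delta}.\]
After rescaling and deleting vertices of weight zero, we may assume that $V(G) = [n]$, with weights $w_1 \geq \dots \geq w_n > 0$ summing to $1$, and that every independent set has weight at most $1/y$. In particular, $w_1 \leq 1/y$.

Let $P$ be the graph on $[n] \times V(F)$ in which $(u,a)$ is adjacent to $(v,b)$ if $uv \in E(G)$ and $ab \in E(F)$. Give $(v,a)$ weight $w_v/m$, so that the total weight is $1$. Fix an ordering of $V(P)$ in which the first coordinate is non-decreasing.

Given $J \subseteq V(P)$, we construct sets $T$ and $U$ by examining the vertices of $P$ in order, skipping any which have been deleted. When $z$ is examined, call it \emph{rich} if its later undeleted neighbours have total weight at least $D w(z)$. If $z$ is not rich, put it in $U$. If $z$ is rich and lies in $J$, put it in $T$ and delete all its later neighbours. Otherwise, do nothing.

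If $J$ is independent, then none of its vertices is deleted, so $J \subseteq T \cup U$. Moreover, $w(T) \leq 1/D$, since adding $z$ to $T$ causes new vertices of total weight at least $Dw(z)$ to be deleted. We claim that
\begin{equation} \label{Container}
w(U) \leq 2\delta.
\end{equation}

For $ab \in E(F)$, let $S = S_{ab}$ be the set of $v$ for which both $(v,a)$ and $(v,b)$ lie in $U$. For $v \in S$, let $d(v)$ be the number of neighbours $u<v$ of $v$ in $G[S]$. If $u < v$ are adjacent in $G[S]$, then $(v,b)$ is a later neighbour of $(u,a)$ which is never deleted. As $(u,a)$ was not rich,
\[\sum_{v \in S} d(v) w_v = \sum_{u \in S} \ \sum_{v \in S, \ v > u, \ uv \in E(G)} w_v \leq D w(S).\]
The vertices with $d(v) < 2D$ therefore carry at least half the weight of $S$. They induce a $2D$-colourable subgraph of $G$, so $w(S) \leq 4D/y$. Any $v$ which occurs in more than $\delta m$ pairs of $U$ belongs to some $S_{ab}$. Hence $w(U) \leq \delta + \frac{m^2}{2} \cdot \frac{4D}{y} \leq 2\delta$, proving (\ref{Container}).

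Write $T_t$ and $U_t$ for the intersections of $T$ and $U$ with $[t] \times V(F)$. For any $R \subseteq [t] \times V(F)$, let $U(t,R)$ be the set $U_t$ produced when the procedure is run with $J = R$. The procedure only asks whether rich vertices lie in $J$, and $T$ records the answers. Hence, for every $J$, we have $U_t = U(t,T_t)$.

Now choose $\phi: [n] \rightarrow V(F)$ uniformly at random. For fixed $t$ and $R$, the number of $v \leq t$ with $(v,\phi(v)) \in U(t,R)$ is a sum of $t$ independent indicators with mean $|U(t,R)|/m$. Let $\xi = \delta t + \lambda |R| + c$. By Lemma \ref{Tails}, this sum exceeds its mean by $\xi$ or more with probability at most $e^{-2\xi^2/t} \leq e^{-2\delta\xi}$. Summing over all $t$ and $R$ gives at most
\[\sum_{t \geq 1} e^{-2\delta^2 t - 2\delta c} \left(1 + e^{-2\delta\lambda}\right)^{mt} \leq e^{-2\delta c} \sum_{t \geq 1} e^{-\delta^2 t} < 1.\]
We may therefore fix $\phi$ for which none of these events occurs.

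Let $G'$ be the graph on $[n]$ consisting of those edges $uv$ of $G$ with $\phi(u)\phi(v) \in E(F)$. Then $\phi$ is a homomorphism from $G'$ to $F$. If $I$ is independent in $G'$, then $J = \{(v,\phi(v)) : v \in I\}$ is independent in $P$. Running the procedure on $J$ and using $J \subseteq T \cup U$, we find that, for every $t \in [n]$,
\[|I \cap [t]| \leq \frac{|U_t|}{m} + \delta t + (\lambda + 1)|T_t| + c.\]
Multiply by $w_t - w_{t+1} \geq 0$, where $w_{n+1} = 0$, and sum over $t$. This gives
\[w(I) \leq w(U) + \delta + (\lambda+1) m \, w(T) + c w_1 \leq 2\delta + \delta + \frac{(\lambda+1)m}{D} + \frac{c}{y} \leq 5\delta,\]
so $\chi_f(G') \geq 1/(5\delta)$.
\end{proof}

To deduce Theorem \ref{Odd}, let $\delta = 1/(5x)$. By the theorem of Erd\H{o}s \cite{E59}, there is a graph $F$ of girth greater than $g$ in which no independent set contains more than a $\delta$-fraction of the vertices. The image of an odd cycle under a homomorphism contains an odd cycle which is no longer. Hence the subgraph given by Theorem \ref{Hom} has no odd cycle of length at most $g$.

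\section{Concluding remarks}

$\bullet$ We do not know the best constants in Theorems \ref{General} and \ref{Cycles}. The constant in Theorem \ref{Cycles} is at least $3$, since the host graph contains an odd cycle. Nguyen and Walczak \cite{NW26} attain $3$ for $C_4$ when the host is only required to have large chromatic number, and it would be interesting to know whether this is possible when $\chi_f$ is large.

$\bullet$ The layers in our construction have very different sizes, so the weights which certify that $\chi_f$ is large are far from uniform. We have not been able to decide what happens for uniform weights. If the independence number of $G$ is a sufficiently small fraction of its order, must $G$ have a subgraph of large girth whose independence number is a small fraction of its order?

$\bullet$ Theorem \ref{Main} transfers any girth condition from the links to the host. It is natural to ask whether, for every bipartite graph $H$ containing a cycle, the host in Theorem \ref{General} can be chosen to have the same girth as $H$, perhaps with a larger bound in place of $r+4$. This would follow from the existence of links with that girth.

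\end{document}
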